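\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\cmp}{CMP}
\newcommand{\scmp}{\underline{\textup{CMP}}\,}

\begin{document}

\title[A short proof of the reduction theorem for syzygy categories]{On syzygy categories over 2-Calabi-Yau tilted algebras: A short proof of the reduction theorem}
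\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a 2-Calabi-Yau tilted algebra and $B=A/J$ its quotient by the ideal generated by an idempotent. A theorem of Schiffler and Serhiyenko recovers the Cohen-Macaulay category of $B$ from the Cohen-Macaulay $A$-modules that have no extensions with $J$. We give a short proof, in which the density and the fullness of the reduction functor both follow from one vanishing lemma for syzygies over $A$ of Cohen-Macaulay $B$-modules. As an application, we also shorten the proof of their criteria for the reduction to preserve the stable Cohen-Macaulay category.
\end{abstract}

\maketitle

\section{Introduction}
Syzygies, the submodules of free modules, have served since Hilbert to measure how far a module is from being free. Over a finite dimensional algebra they form a category that is often much smaller than the module category and yet retains a large part of its homological information.

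This is especially so if the algebra $A$ is Iwanaga-Gorenstein of dimension at most 1. The syzygies are then the \emph{Cohen-Macaulay} modules, defined by the condition $\Ext^1_A(M,A)=0$. They form a Frobenius category $\cmp A$, whose stable category $\scmp A$ is a model for the singularity category of $A$, see \cite{AR,Bu}. Keller and Reiten \cite{KR} proved that all 2-Calabi-Yau tilted algebras are of this kind, and that for these algebras $\scmp A$ is 3-Calabi-Yau.

\smallskip

Schiffler and Serhiyenko \cite{SS} determined what happens to $\cmp A$ when a vertex is deleted from the quiver of a 2-Calabi-Yau tilted algebra. For an idempotent $e\in A$ and the ideal $J=AeA$, put
\[J^\perp=\{X\in\cmp A\mid \Ext^1_A(J,X)=0=\Ext^1_A(X,J)\}.\]
Write $\Fac J$ for the category of quotients of finite direct sums of copies of $J$, and $(\Fac J)$ for the ideal of morphisms that factor through a module in $\Fac J\cap\cmp A$. The purpose of this note is to give a simpler proof of their reduction theorem \cite[Theorem 1.2]{SS}. It is stated there for a primitive idempotent, a restriction that we will not need.

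\begin{thm}\label{thmintro}
(Theorem \ref{thm:main}) Let $A$ be a 2-Calabi-Yau tilted algebra, $e\in A$ an idempotent, $J=AeA$ and $B=A/J$. The functor $F\colon X\mapsto X/XJ$ induces equivalences
\[J^\perp/(\Fac J)\cong\cmp B\qquad\text{and}\qquad \underline{J^\perp/(\Fac J)}\cong\scmp B,\]
where underlining means factoring out the morphisms that factor through projective modules.
\end{thm}

The work lies in showing that $F$ is dense and full. To lift a module $Y\in\cmp B$, the proof in \cite{SS} embeds $Y$ in a projective $B$-module and takes the preimage $\widehat Y$ in the corresponding projective $A$-module. In general $\widehat Y$ is not in $J^\perp$, and it is corrected by a sequence of extensions, using induction on $\dim\Ext^1_A(-,J)$.

Our observation is that no correction is needed if the embedding is chosen to have a Cohen-Macaulay cokernel. In other words, one should lift $Y$ to $\Omega_A\Omega_B^{-1}Y$, the syzygy over $A$ of its cosyzygy over $B$. For this choice, a few lines (Lemma~\ref{lem:key}) show that
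\[\Ext^1_A(J,K)=0\quad\Longrightarrow\quad\Ext^1_A(\widehat Y,K)=0\qquad\text{for all }K\in\Fac J\cap\cmp A.\]
The case $K=J$ gives density, and the case $K=NJ$ with $N\in J^\perp$ gives fullness. The second case also removes an assumption that is implicit in the proof of fullness in \cite{SS}, see Remark~\ref{rem:full}. The argument uses no induction and no approximations, and it does not rely on Iyama-Yoshino reduction to see that $B$ is Gorenstein. Its only inputs are the theorem of Keller and Reiten and the basic properties of Cohen-Macaulay modules.

\smallskip

As an application, we give in Corollary~\ref{cor} a short proof of the criteria of \cite[Corollary 1.3]{SS} for $F$ to induce an equivalence $\scmp A\cong\scmp B$. These criteria are the basis of the results on dimer tree algebras in \cite{SS}.

\subsubsection*{Related work}
We assume no result of \cite{SS}, but we owe several ingredients to that paper: the functor $F$, the computations in Lemma~\ref{lem:J}, the preimage construction in Definition~\ref{def:lift}, and the description of the morphisms killed by $F$. What is new is the choice of the embedding, Lemma~\ref{lem:key}, and its use in Proposition~\ref{prop:fd}. The other general theorem of \cite{SS} says that $\rad A$ generates $\scmp A$. It already has a very short proof, due to Martin Kalck and Xiaofa Chen, which we recall in Lemma~\ref{lem:rad}.

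The subquotient in Theorem~\ref{thmintro} is an analogue of the reduction of Iyama and Yoshino \cite{IY}; see \cite{FMP} for reductions of Frobenius extriangulated categories. Syzygies over 2-Calabi-Yau tilted algebras are characterized in \cite{GS}. X.-W.~Chen \cite{Chen} showed that factoring out a homological ideal of finite projective dimension as a bimodule preserves the singularity category. The property that all quotients $A/AeA$ are Gorenstein of dimension at most 1 is one of the symmetry conditions studied by Bobi\'nski and Schr\"oer \cite{BS}.

\smallskip

Section~\ref{sect 2} collects the background. Section~\ref{sect 3} contains the proof of Theorem~\ref{thmintro} and an example, and section~\ref{sect 4} contains the application.

\section{Syzygies over 1-Gorenstein algebras}\label{sect 2}
We work with finite dimensional algebras over an algebraically closed field $\kb$ and with finitely generated right modules, and we put $D=\Hom_\kb(-,\kb)$. The indecomposable projective module and the simple module at a vertex $j$ are written $P(j)$ and $S(j)$.

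Call an algebra $\Lambda$ \emph{1-Gorenstein} if it has injective dimension at most 1 as a left and as a right module. For such an algebra, let $\cmp\Lambda=\{M\in\md\Lambda\mid\Ext^1_\Lambda(M,\Lambda)=0\}$. Thus $\Ext_\Lambda^r(M,P)=0$ whenever $M\in\cmp\Lambda$, $P$ is projective and $r\ge1$. We use two standard facts \cite{AR,Bu}.
\begin{itemize}
\item[(G1)] The modules in $\cmp\Lambda$ are exactly the submodules of free modules. In particular, $\cmp \Lambda$ is closed under submodules.
\item[(G2)] Every $Y\in\cmp\Lambda$ has an embedding $Y\subset\Lambda^n$ with $\Lambda^n/Y\in\cmp\Lambda$.
\end{itemize}
The second one says that the Frobenius category $\cmp\Lambda$ has enough injectives.

An algebra is \emph{2-Calabi-Yau tilted} if it has the form $\End_{\mathcal C}(T)$, where $T$ is a cluster-tilting object of a Hom-finite, Krull-Schmidt, 2-Calabi-Yau triangulated category $\mathcal C$. Replacing $\mathcal C$ by $\mathcal C^{\rm op}$ shows that this class is closed under taking opposite algebras.

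\begin{thm}[{\cite[Sections 2.1 and 3.3]{KR}}]\label{thm:KR}
A 2-Calabi-Yau tilted algebra $A$ is 1-Gorenstein, and $\scmp A$ is 3-Calabi-Yau. In particular,
\begin{equation}\label{eq:CY}
\Ext^1_A(X,X')\cong D\Ext^2_A(X',X)\qquad\text{for all }X,X'\in\cmp A.
\end{equation}
\end{thm}

The rest of this section is needed only in section~\ref{sect 4}. A module is \emph{generated} by a set $\mathcal S\subset\cmp\Lambda$ if it lies in the smallest subcategory that contains $\mathcal S$ and the projectives and is closed under extensions and direct summands. This is the same as generation under extensions and summands in $\scmp\Lambda$, because the triangles of that category come from short exact sequences.

\begin{lemma}[Kalck, Xiaofa Chen; see {\cite[Remark 2.3]{SS}}]\label{lem:rad}
Let $\Lambda$ be 1-Gorenstein and let $M$ be a submodule of a projective module $P$. Then $M$ is generated by those $\rad P(j)$ for which $S(j)$ is a composition factor of $P/M$. In particular, $\rad\Lambda$ generates $\scmp\Lambda$.
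\end{lemma}
\begin{proof}
The Horseshoe Lemma, applied along a composition series of $P/M$, gives a surjection from a projective module onto $P/M$ whose kernel is an iterated extension of these radicals. By Schanuel's Lemma, this kernel agrees with $M$ up to projective summands.
\end{proof}

\section{Reduction at an idempotent}\label{sect 3}
In this section $A$ is 2-Calabi-Yau tilted, $e\in A$ is an idempotent, $J=AeA$ and $B=A/J$. We identify $\md B$ with the category of $A$-modules annihilated by $J$. By (G1) we have $J\in\cmp A$, so the projective $A$-modules lie in $J^\perp$.

Since $JJ=J$, the submodule $XJ$ of a module $X$ is the sum of the images of all maps $J\to X$. Hence $XJ\in\Fac J$, and
\begin{equation}\label{eq:hom}
\Hom_A(K,Z)=0\qquad\text{for all }K\in\Fac J\text{ and }Z\in\md B.
\end{equation}
Let $F\colon\md A\to\md B$ be the functor $FX=X/XJ$, and let $\pi_X\colon X\to FX$ be the projection. On $J^\perp$ this is the functor of \cite{SS}, because $XJ$ is the image of any right $\add J$-approximation of $X$. If $P$ is a projective $A$-module, then $PJ\in\add J$ and $FP$ is a projective $B$-module; moreover $F(A^n)=B^n$.

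\begin{lemma}\label{lem:J}\leavevmode
\begin{itemize}
\item[(a)] Let $K\in\Fac J$, and let $U\subset V$ be $A$-modules with $V/U\in\md B$. If $\Ext^1_A(K,V)=0$, then $\Ext^1_A(K,U)=0$. In particular, $\Ext^1_A(J,J)=0$.
\item[(b)] If $X\in\cmp A$ and $\Ext^1_A(J,X)=0$, then $\Ext^1_A(X,B)=0$ and $\Ext^1_B(FX,B)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\Hom_A(K,V/U)=0$ by \eqref{eq:hom}, so $\Ext^1_A(K,U)$ embeds in $\Ext^1_A(K,V)$. For the last claim, use the inclusion $J\subset A$.

(b) In the exact sequence $\Ext^1_A(X,A)\to\Ext^1_A(X,B)\to\Ext^2_A(X,J)$, the first term vanishes since $X\in\cmp A$, and the last one vanishes by \eqref{eq:CY}. Thus $\Ext^1_A(X,B)=0$. Since $\Hom_A(XJ,B)=0$, the space $\Ext^1_A(FX,B)$ embeds in $\Ext^1_A(X,B)$. So it is zero, and so is its subspace $\Ext^1_B(FX,B)$.
\end{proof}

\begin{definition}\label{def:lift}
Let $P$ be a projective $A$-module and $Y$ a submodule of $FP$. The \emph{lift} of $Y\subset FP$ is the submodule $\widehat Y=\pi_P^{-1}(Y)$ of $P$.
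\end{definition}

With $Z=FP/Y$, the lift appears in two short exact sequences
\begin{equation}\label{eq:ses}
0\to PJ\to\widehat Y\xrightarrow{\ p\ }Y\to0\qquad\text{and}\qquad 0\to\widehat Y\to P\to Z\to0,
\end{equation}
and it satisfies
\begin{equation}\label{eq:lift}
\widehat Y\in\cmp A,\qquad\Ext^1_A(J,\widehat Y)=0,\qquad F\widehat Y=Y.
\end{equation}
Indeed, the first two properties follow by applying (G1) and Lemma~\ref{lem:J}(a) to $\widehat Y\subset P$. For the third, multiply $PJ\subset\widehat Y\subset P$ by $J$ to get $\widehat YJ=PJ$.

\begin{prop}\label{prop:B}
The algebra $B$ is 1-Gorenstein, and $F$ maps $J^\perp$ to $\cmp B$.
\end{prop}
\begin{proof}
Write an arbitrary $B$-module as $Z=B^n/Y$. By \eqref{eq:lift}, Lemma~\ref{lem:J}(b) applies to $\widehat Y$ and gives $\Ext^2_B(Z,B)\cong\Ext^1_B(Y,B)=0$. So $B_B$ has injective dimension at most 1, and the same argument for $A^{\rm op}$ treats ${}_BB$. The second claim is contained in Lemma~\ref{lem:J}(b).
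\end{proof}

Thus (G1) and (G2) are available over $B$. The following lemma is the key step.

\begin{lemma}\label{lem:key}
Suppose that $Z=FP/Y$ lies in $\cmp B$. Then $\Ext^1_A(\widehat Y,K)=0$ for every $K\in\Fac J\cap\cmp A$ such that $\Ext^1_A(J,K)=0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:J}(b) gives $\Ext^1_A(K,B)=0$. Since $Z$ is a submodule of a free $B$-module, Lemma~\ref{lem:J}(a) gives $\Ext^1_A(K,Z)=0$. Therefore
\[D\Ext^1_A(\widehat Y,K)\cong\Ext^2_A(K,\widehat Y)\cong\Ext^1_A(K,Z)=0.\]
The first isomorphism is \eqref{eq:CY}. The second comes from the second sequence in \eqref{eq:ses}, because $\Ext^1_A(K,P)=\Ext^2_A(K,P)=0$.
\end{proof}

\begin{prop}\label{prop:fd}
The restriction $F\colon J^\perp\to\cmp B$ is dense and full.
\end{prop}
\begin{proof}
Given $Y\in\cmp B$, use (G2) to choose $P=A^n$ and an embedding $Y\subset FP$ whose cokernel is in $\cmp B$. Lemma~\ref{lem:key} with $K=J$ gives $\Ext^1_A(\widehat Y,J)=0$. Together with \eqref{eq:lift}, this says that $\widehat Y\in J^\perp$ and $F\widehat Y=Y$. Hence $F$ is dense.

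Now let $M,N\in J^\perp$ and $g\colon FM\to FN$. Put $Y=FN$ and choose $P$ and $\widehat Y$ as above. We construct maps $u$ and $v$ that make the following diagram commute.
\[\xymatrix@C35pt{M\ar@{-->}[r]^u\ar[d]_{\pi_M}&\widehat Y\ar@{-->}[r]^v\ar[d]^p&N\ar[d]^{\pi_N}\\
FM\ar[r]^g&Y\ar@{=}[r]&FN}\]
The surjection $p$ has kernel $PJ\in\add J$, and $\Ext^1_A(M,J)=0$, so $u$ exists. The surjection $\pi_N$ has kernel $NJ\in\Fac J\cap\cmp A$, and $\Ext^1_A(J,NJ)=0$ by Lemma~\ref{lem:J}(a) applied to $NJ\subset N$. Lemma~\ref{lem:key} with $K=NJ$ gives $\Ext^1_A(\widehat Y,NJ)=0$, so $v$ exists. The diagram shows that $F(vu)=g$. Hence $F$ is full.
\end{proof}

\begin{thm}\label{thm:main}
The functor $F$ induces equivalences
\[J^\perp/(\Fac J)\to\cmp B\qquad\text{and}\qquad\underline{J^\perp/(\Fac J)}\to\scmp B.\]
\end{thm}
\begin{proof}
Let $f\colon M\to N$ be a morphism in $J^\perp$. If $Ff=0$, then $f$ factors through $NJ$, which lies in $\Fac J\cap\cmp A$. Conversely, $F$ vanishes on $\Fac J$. So the morphisms killed by $F$ are exactly those in $(\Fac J)$, and Proposition~\ref{prop:fd} gives the first equivalence. This equivalence sends $A^n$ to $B^n$, and hence it matches the morphisms that factor through some $A^n$ with those that factor through some $B^n$. Factoring out these two ideals gives the second equivalence.
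\end{proof}

\begin{remark}
We have used only that $A$ and $A^{\rm op}$ are 1-Gorenstein and satisfy \eqref{eq:CY}. Formula \eqref{eq:CY} passes from $A$ to $A^{\rm op}$ by the exact duality $\Hom_A(-,A)$ between $\cmp A$ and $\cmp A^{\rm op}$. So the theorem holds for every 1-Gorenstein algebra whose stable Cohen-Macaulay category is 3-Calabi-Yau.
\end{remark}

\begin{remark}\label{rem:full}
The proof of fullness in \cite[Proposition 3.11]{SS} takes the kernel $NJ$ of $\pi_N$ to be in $\add J$. This is true for the modules constructed in \cite[Lemma 3.10]{SS}, but not for every $N\in J^\perp$. For instance, in \cite[Example 3.16]{SS} the module $J$ is projective, while the simple module $N=S(1)$ lies in $J^\perp$, satisfies $NJ=N$, and is not projective. The map $v$ in the proof of Proposition~\ref{prop:fd} is what allows an arbitrary target $N$.
\end{remark}

\begin{example}
The choice of the embedding matters. Following \cite[Example 3.15]{SS}, let $A$ be given by the quiver
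\[\xymatrix{
1\ar[r]^\alpha\ar[d]_\gamma&2\ar[d]^\beta&5\ar[l]_\tau\\
3\ar[r]_\delta&4\ar[ul]^\epsilon\ar[ur]_\sigma}\]
with relations $\alpha\beta=\gamma\delta$, $\epsilon\alpha=\sigma\tau$ and $\epsilon\gamma=\delta\epsilon=\beta\epsilon=\beta\sigma=\tau\beta=0$, and let $e=e_5$. Then $J\cong P_A(5)^2\oplus S(5)$. Consider the Cohen-Macaulay $B$-module $Y=S(4)$.

If we embed $Y$ as the socle of $P_B(2)=P_A(2)=\begin{smallmatrix}2\\4\end{smallmatrix}$, then its lift is $S(4)$. This is not in $J^\perp$, because $\Ext^1_A(S(4),S(5))\ne0$. Instead, use the sequence
\[0\to Y\to P_B(2)\oplus P_B(3)\to\rad P_B(1)\to0,\]
whose last term is in $\cmp B$. The lift is now the submodule $\begin{smallmatrix}4\\5\end{smallmatrix}$ of $P_A(2)\oplus P_A(3)$ generated by $(\beta,-\delta)$, and it lies in $J^\perp$ by \eqref{eq:lift} and Lemma~\ref{lem:key}.
\end{example}

\section{Application to reductions that preserve the stable category}\label{sect 4}
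Let $A=\kb Q/I$ be 2-Calabi-Yau tilted, with $I$ admissible, and let $e=e_i$ be the idempotent of a vertex $i\in Q_0$. Put $m_{ji}=\dim e_jAe_i$ and $R=\rad P(i)$. The following result is \cite[Corollary 1.3]{SS}.

\begin{corollary}\label{cor}
The six conditions below are equivalent.
\begin{itemize}
\item[(a)] $J^\perp=\cmp A$, and $F$ induces an equivalence $\scmp A\to\scmp B$.
\item[(b)] The $A$-module $J$ is projective and $m_{ii}=1$.
\item[(c)] $J\cong\bigoplus_{j\in Q_0}P(i)^{m_{ji}}$.
\item[(d)] $P(i)^{m_{ji}}$ embeds in $P(j)$ for every $j\in Q_0$.
\item[(e)] $R$ is generated by the modules $\rad P(j)$ with $j\ne i$.
\item[(f)] $R$ is a direct summand of a submodule $M$ of a projective module $P$ such that $P/M$ is not supported at $i$.
\end{itemize}
\end{corollary}
\begin{proof}
We have $J=\bigoplus_je_jJ$, and multiplication gives surjections
\[\mu_j\colon P(i)^{m_{ji}}\cong e_jAe_i\otimes_\kb e_iA\longrightarrow e_jJ.\]
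So the projective modules in $\Fac J$ are direct sums of copies of $P(i)$. Since $\dim RJ<\dim P(i)$ and $\dim Re_i=m_{ii}-1$, it follows that
\begin{equation}\label{eq:R}
RJ\text{ is projective}\iff RJ=0\iff m_{ii}=1.
\end{equation}

(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(b). Under (b) we have $J\cong P(i)^r$, where $r=\dim Je_i=\dim Ae_i=\sum_jm_{ji}$. This is (c). Under (c), every $\mu_j$ is bijective by comparing dimensions, and (d) follows. An embedding as in (d) has its image in $e_jJ$, which again forces $\mu_j$ to be bijective. So (d) implies that $J$ is projective, and its case $j=i$ gives $m_{ii}=1$.

(a)$\Rightarrow$(b). The Cohen-Macaulay modules $J$ and $RJ$ are killed by $F$, so they are projective. Now use \eqref{eq:R}.

(b)$\Rightarrow$(a). Since $J$ is projective, $J^\perp=\cmp A$. A module $K\in\Fac J\cap\cmp A$ is the image of a map $P(i)^s\to A^n$, and this map takes values in $A^nJ\in\add P(i)$. As $\End_A P(i)=\kb$, it is given by a scalar matrix, so $K$ is projective. Thus $\underline{J^\perp/(\Fac J)}=\scmp A$, and Theorem~\ref{thm:main} applies.

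(b)$\Rightarrow$(f). We have $R\in\cmp A=J^\perp$ and $RJ=0$, so $R=FR\in\cmp B$. Embed $R$ in $FP$ with $P$ free, and let $M=\widehat R$. Then $P/M\in\md B$, and the sequence $0\to PJ\to M\to R\to0$ splits because $PJ$ is projective and $R\in\cmp A$.

(f)$\Rightarrow$(e). This follows from Lemma~\ref{lem:rad}.

(e)$\Rightarrow$(b). Let $\mathcal G$ be the class of modules $M$ with $\Ext^1_A(J,M)=0$ and $MJ\in\add J$. It is closed under direct summands and contains all lifts. In particular, it contains the projectives and the modules $\rad P(j)$ with $j\ne i$. It is also closed under extensions. Indeed, let $0\to L\to M\to N\to0$ be exact with $L,N\in\mathcal G$. Clearly $\Ext^1_A(J,M)=0$. Since $\Ext^1_A(NJ,L)=0$, the preimage $M'$ of $NJ$ in $M$ is isomorphic to $L\oplus NJ$. From $MJ\subset M'\subset M$ we get $MJ=M'J\cong LJ\oplus NJ\in\add J$.

Hence (e) implies $R\in\mathcal G$. Every indecomposable summand $J'$ of $J$ has a nonzero map to $S(i)$. Since $\Ext^1_A(J',R)=0$, this map lifts to a map $J'\to P(i)$, which is surjective, hence split, hence an isomorphism. So $J$ is projective. Then $RJ\in\add J$ is projective too, and \eqref{eq:R} gives $m_{ii}=1$.
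\end{proof}

\end{document}
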